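# The Born axioms: A complete calculus for mixed Clifford+T diagrams, and why none is finite

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that quantum circuits with measurement and classical control have no finite complete set of identities, as soon as one gate creates a superposition. This holds for Clifford+T, for Toffoli+Hadamard, and for the corresponding fragments of the ZX- and ZH-calculi with discarding. It remains true when all pure identities are granted and scalars are ignored. We then determine exactly what is missing. The Clifford+T ZX-calculus with discarding is completed by one instance of the Born rule for each odd prime, and none of these instances is redundant. This settles a problem left open by Carette, Jeandel, Perdrix and Vilmart. Finally, we give identities between circuits with $O(n)$ gates whose derivations have size $\Omega(2^n)$ in every calculus of completely positive maps with algebraic parameters and impure rules of bounded width. This bound is unconditional, and it applies to the universal ZX-calculus with discarding. All three results come from one invariant, the module spanned by the Kraus operators of a diagram.

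## 1 Introduction

This paper concerns the identities that appear when discarding is added to a class of quantum circuits. For classical circuits the answer is simple. Comfort [8] shows that the classical channels of a discrete inverse category are obtained by freely adding counits, and derives from this the finite presentation ZX& of qubit multirelations. He proposes extending the modular account to an approximately universal quantum fragment.

The pure part of such a fragment is well understood. There are complete calculi for Clifford+T [12] and for Toffoli+Hadamard [2]. When all real angles are allowed, discarding can again be added freely, both to diagrams [3] and to circuits [7, 11]. For Clifford+T, however, Carette, Jeandel, Perdrix and Vilmart found that the free construction is incomplete, and they left the axiomatisation of this fragment open [3, §4.3].

We prove that no finite set of identities repairs it. The obstruction is present whenever superposition, measurement and Boolean control occur together, whatever the gates (Theorem 3.5). For Clifford+T and Toffoli+Hadamard we give an infinite repair, with one independent axiom for each odd prime $p$. This axiom equates two ways of tossing a biased coin: measuring an amplitude $p/2^n$, and accepting $p^2$ out of $4^n$ equally likely outcomes (Theorem 4.5). Making $p$ an input gives a small identity that needs exponentially many of these axioms. We show that it is exponentially hard for all rules of bounded width, including those of the known complete calculi with arbitrary angles (Theorem 5.3).

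Infinite families of axioms were known to be needed in pure calculi with infinitely many generators [6, 13]. Our obstruction concerns finite gate sets, and it survives any number of ancillae. We know of no earlier unconditional superpolynomial lower bound on derivations in a complete quantum graphical calculus.

Several ideas have antecedents. The counterexample of [3], a pair of conjugate scalars, is already arithmetic. The complex span of the Kraus operators is a quantum relation in the sense of Weaver [18]. Reducing our invariant modulo a prime leads to the modal quantum theory of Schumacher and Westmoreland [16]. They observed that its possibility tables need not be supports of no-signalling distributions, which motivates Lemma 3.3. Forcing a proof to mention every prime below $2^n$ is the method of Alekseev's lower bound for polynomial calculus with extension [1].

The reader is expected to know props and the Kraus representation of completely positive maps. Section 2 introduces the invariant. Section 3 rules out finite presentations, Section 4 gives the complete presentation, and Section 5 bounds the size of derivations. Longer proofs are in the appendices.

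## 2 Languages and Kraus lattices

We write $D;D'$ for the composite of diagrams in diagrammatic order. Matrices are multiplied as usual, logarithms are to base 2, and $\log^+t=\max(0,\log t)$.

**Definition 2.1.** A **language** is a set of generators $g:a\to b$, each carrying a finite multiset $\mathcal K(g)$ of complex $2^b\times2^a$ matrices, its **Kraus operators**. A **diagram** is a map of the free prop on the generators. We extend $\mathcal K$ to diagrams by composing and tensoring Kraus operators in all possible ways. A diagram $D$ **denotes** the completely positive map
$$[\![D]\!](\rho)=\sum_{K\in\mathcal K(D)}K\rho K^\dagger .$$

A matrix $V$ is regarded as a generator with the single Kraus operator $V$. The **discard** $!:1\to0$ has Kraus operators $\langle0|$ and $\langle1|$. Cups and caps, when present, are generators like any others.

An equation $l=r$ between diagrams $a\to b$ is **valid** if $[\![l]\!]=[\![r]\!]$. Its **width** is $a+b$. The Kraus operators of the two sides of a valid equation span the same complex vector space, namely the range of the Choi matrix. The equation is **pure** if this space has dimension at most one. In particular, every valid equation between scalars is pure.

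**Definition 2.2.** Let $E$ be a set of valid equations. A **derivation** from $E$ is a sequence of steps
$$A;(l\otimes1);B\ \longrightarrow\ A;(r\otimes1);B,$$
where $l=r$ or $r=l$ belongs to $E$. The set $E$ is **complete** if every valid equation has a derivation.

A **relaxed derivation** may also use any pure valid equation. It may also pass between $D$ and $s\otimes D$, for any $s:0\to0$ with $[\![s]\!]\ne0$.

Our negative results are proved for relaxed derivations. They therefore cover pure rule schemes of any size, cancellation of scalars, and reasoning up to a nonzero scalar.

**Definition 2.3.** For a subring $A\subseteq\mathbb C$, the **Kraus lattice** $\Lambda_A(D)$ is the $A$-module spanned by $\mathcal K(D)$.

The lattice of a composite or tensor product is spanned by the composites or tensor products of elements of the two lattices. Thus equalities and inclusions of lattices are preserved by contexts.

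We measure the difference between two lattices one prime at a time. By a **place** $v$ we mean a non-archimedean absolute value $|\cdot|_v$ on $\mathbb C$. Every non-archimedean absolute value on a subfield of $\mathbb C$ extends to one. Write $\Lambda_v$ for the Kraus lattice over $\mathcal O_v=\{z:|z|_v\le1\}$.

**Definition 2.4.** The **distance** at $v$ between parallel diagrams is
$$d_v(D,D')=\inf\bigl\{\log^+|cc'|_v\ :\ c,c'\in\mathbb C^\times,\ \Lambda_v(D')\subseteq c\Lambda_v(D),\ \Lambda_v(D)\subseteq c'\Lambda_v(D')\bigr\}.$$
For a complex linear functional $\phi$ on matrices, put $\|\phi\|_D=\max_{K\in\mathcal K(D)}|\phi(K)|_v$.

**Lemma 2.5.**

1. *If a relaxed derivation from $D$ to $D'$ uses the impure equations $l_1=r_1,\dots,l_N=r_N$, listed with repetition, then $d_v(D,D')\le\sum_jd_v(l_j,r_j)$.*
2. *If $\|\psi\|_D=\|\psi\|_{D'}\neq0$ for some functional $\psi$, then $d_v(D,D')\ge\log(\|\phi\|_{D'}/\|\phi\|_D)$ whenever these two norms of $\phi$ are nonzero.*

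*Proof.* The distance is symmetric and satisfies the triangle inequality. It does not increase when both diagrams are placed in the same context.

A finitely generated $\mathcal O_v$-submodule of a complex line is generated by whichever of its generators is largest at $v$. So the two sides of a pure equation have proportional lattices, as do $D$ and $s\otimes D$. These steps have distance zero, which proves (1).

For (2), the inclusions in Definition 2.4 give $\|\phi\|_{D'}\le|c|_v\|\phi\|_D$ and $\|\psi\|_D\le|c'|_v\|\psi\|_{D'}$. The second inequality forces $|c'|_v\ge1$. ∎

## 3 Superposition and classical control

A Boolean function $f$ determines the channel with Kraus operators $|f(x)\rangle\langle x|$, which measures its input and applies $f$. A unitary $U$ determines the **classically controlled** gate $cU$, with Kraus operators $\langle0|\otimes1$ and $\langle1|\otimes U$. A unitary is **monomial** if it is a permutation matrix times a diagonal matrix.

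**Definition 3.1.** A language is **adaptive** if it has diagrams denoting all Boolean functions, and a diagram denoting $cU$ for some non-monomial unitary $U$.

**Example 3.2.** A language that expresses $|0\rangle$, the not gate, the Toffoli gate, discarding and a non-monomial unitary $U$ is adaptive.

For a Boolean function, compute into fresh wires and discard the rest. For $cU$, swap the input with a fresh register if the control is 1. Apply $U$ to that register and repeat the controlled swap. Then discard the register and the control.

The obstruction comes from an identity between two mixtures of product states. Let $(e_y)$ and $(u_y)$ be orthonormal bases of $\mathbb C^d$, indexed by $0\le y<d$. For a word $w$ of length $n$ in these indices, let $|w|$ be its number of nonzero letters. Let $e_w$ and $u_w$ be the corresponding product vectors. Let $m_{i,w}$ be the product vector with $u_{w_i}$ in position $i$ and $e_{w_j}$ in every other position $j$. Write $\mathbf 0$ for the zero word, and $\Pi(\xi)=\xi\xi^\dagger$.

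**Lemma 3.3.** *For $n\ge2$, define two lists of unit vectors:*

- *$\mathcal L$ contains $u_{\mathbf 0}$ once, $e_{\mathbf 0}$ with multiplicity $n-1$, and $m_{i,w}$ for each pair $(i,w)$ with $w_i\ne0$ and $|w|\ge2$.*
- *$\mathcal R$ contains $m_{i,\mathbf 0}$ for each $i$. For each $w$ with $|w|\ge2$, it also contains $e_w$ once and $u_w$ with multiplicity $|w|-1$.*

*Then $\sum_{\xi\in\mathcal L}\Pi(\xi)=\sum_{\xi\in\mathcal R}\Pi(\xi)$. In particular, the lists have the same length.*

*Proof.* Let $A_i$ project position $i$ onto $u_0$, and let $B_i$ project every other position onto $e_0$. The vectors $m_{i,w}$ in $\mathcal L$ contribute
$$\sum_i(1-A_i)(1-B_i)=\sum_i(1-A_i)-\sum_iB_i+\sum_i\Pi(m_{i,\mathbf 0}).$$
Expanding in the two product bases gives
$$\sum_i(1-A_i)=1-\Pi(u_{\mathbf 0})+\sum_{|w|\ge2}(|w|-1)\Pi(u_w),$$
$$\sum_iB_i=1+(n-1)\Pi(e_{\mathbf 0})-\sum_{|w|\ge2}\Pi(e_w).$$
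Substitution proves the identity, and taking traces compares the lengths. ∎

We choose the place using the following theorem.

**Theorem 3.4** (Cassels [4]). *For any finite set $C$ of nonzero complex numbers, there are infinitely many primes $p$ for which $\mathbb Q(C)$ embeds in $\mathbb Q_p$ with every element of $C$ sent to a $p$-adic unit.*

**Theorem 3.5.** *Let $E$ be a finite set of valid equations in an adaptive language. There is a valid equation between two states, built from Boolean functions and $cU$, that has no relaxed derivation from $E$.*

Appendix A gives the proof. Note that the language may contain any further completely positive generators, with arbitrary complex entries.

**Corollary 3.6.** *No prop of completely positive maps on qubits that contains $|0\rangle$, not, Toffoli, discarding and a non-monomial unitary is finitely presented. This includes Clifford+T circuits and Toffoli+Hadamard circuits with ancillae and discarding. It also includes the Clifford+T ZX-calculus and the phase-free ZH-calculus with discarding, taken up to equality of denotations.*

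The stabiliser ZX-calculus needs only finitely many rules for discarding [3, §4.2]. With Boolean control, even an infinite set of rules fails if their width is bounded.

**Corollary 3.7.** *Consider the language of Boolean functions, Clifford gates and classically controlled Clifford gates. For every $k$, the set of all valid equations of width at most $k$ is incomplete.*

*Proof.* Each Kraus operator of a diagram is a stabiliser operator. By the standard description of these [9], it is $2^{j/2}e^{il\pi/4}$ times a matrix with entries in $\{0,\pm1,\pm i\}$, for some integers $j,l$. Up to powers of $\sqrt2$, there are thus finitely many such operators of width at most $k$.

Call two equations similar if their respective sides have the same sets of Kraus operators up to these powers. Let $E$ contain one equation from each of the finitely many similarity classes. The proof of Theorem 3.5 gives a place $v$ with $|2|_v=1$ at which all of $E$ has distance zero, while some valid equation has positive distance. Similar equations have the same lattices at $v$, so Lemma 2.5 applies. ∎

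## 4 The Born axioms

We now show that, for the usual universal fragments, the Kraus lattice is the only obstruction. Fix a root of unity $\zeta$ and put $R=\mathbb Z[\tfrac12,\zeta]$.

**Definition 4.1.** A **base language** is a set of matrices over $R$ whose diagrams express
$$|0\rangle,\qquad\mathsf{not},\qquad\mathsf{tof},\qquad H\otimes H,\qquad\operatorname{diag}(1,\zeta),$$
where $\mathsf{tof}$ is the Toffoli gate. We also require it to be of one of two kinds. It is of **circuit type** if all its generators are isometries. It is of **diagram type** if it expresses every $2^b\times2^a$ matrix over $R$.

For $\zeta=e^{i\pi/4}$, Clifford+T circuits with ancilla preparation are of circuit type, and the Clifford+T ZX-calculus is of diagram type [12]. For $\zeta=-1$, the phase-free ZH-calculus over $\mathbb Z[\frac12]$ is of diagram type [2].

**Definition 4.2.** Add $!$ to a base language. Its **discard theory** $\mathsf D$ consists of the following equations.

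- **[D.0]** Every equation between base diagrams with the same matrix.
- **[D.1]** $|0\rangle\,;\,!=1_0$, the empty diagram.
- **[D.2]** $\mathsf{not}\,;\,!=\,!$
- **[D.3]** $\mathsf{tof}\,;\,!^{\otimes3}=\,!^{\otimes3}$
- **[D.4]** $(H\otimes H)\,;\,!^{\otimes2}=\,!^{\otimes2}$
- **[D.5]** $\operatorname{diag}(1,\zeta)\,;\,!=\,!$

**Proposition 4.3.** *An equation $D=D'$ is derivable from $\mathsf D$ if and only if it is valid and $\Lambda_R(D)=\Lambda_R(D')$.*

Appendix B gives the proof. The rows of an isometry over $R$ span all row vectors over $R$, so $\mathsf D$ allows every expressible isometry to be discarded. The proposition therefore identifies the result of the discard construction of [3]: its maps are completely positive maps together with a Kraus lattice.

To forget the lattice, we use two circuits for the same stochastic map.

**Definition 4.4.** Let $n\geq2$ be even, and read $n$-bit strings as integers in $[0,2^n)$. Define two circuits $n\to1$, with input $x$, as follows.

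- $\mathsf{amp}_n$ prepares a register $y$ in the state $H^{\otimes n}|0^n\rangle$ and computes the bit $f=[y<x]$. It applies $H^{\otimes n}$ to that register again, and we call the new value $z$. It outputs $b=f\wedge[z=0]$.
- $\mathsf{cnt}_n$ prepares two registers $y,y'$ in the state $H^{\otimes n}|0^n\rangle$. It outputs $b=[y<x]\wedge[y'<x]$.

Bits are computed reversibly into fresh wires, and work wires are restored to zero. All wires other than $b$ are discarded at the end.

Both circuits have $O(n)$ gates. Apart from zeros, their Kraus operators are respectively
$$2^{-n}\Bigl(\sum_{y:\,[y<x]=f}(-1)^{y\cdot z}\Bigr)|b\rangle\langle x|\qquad\text{and}\qquad2^{-n}|b\rangle\langle x|,\tag{1}$$
indexed by $(x,f,z)$ and by $(x,y,y')$. Thus both circuits measure $x$ and output 1 with probability $x^2/4^n$. The first does so through one amplitude $x/2^n$, and the second through $x^2$ amplitudes $1/2^n$.

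For an odd prime $p$, let $n$ be the least even number with $p<2^n$. The **Born axiom** at $p$ is

- **[B.$p$]** $\quad|p\rangle\,;\,\mathsf{amp}_n=|p\rangle\,;\,\mathsf{cnt}_n$.

It has width one and $O(\log p)$ gates. Call its two sides $q_p$ and $c_p$. Then
$$\Lambda_R(q_p)=R|0\rangle+pR|1\rangle,\qquad\Lambda_R(c_p)=R|0\rangle+R|1\rangle.\tag{2}$$
To see that $|0\rangle$ lies in the first lattice, take $f=1$ and $z=1$ in (1), and use $\sum_{y<p}(-1)^y=1$.

**Theorem 4.5.** *Let $S$ be a set of odd primes, and let $R_S$ be $R$ with these primes inverted. An equation $D=D'$ is derivable from $\mathsf D$ and the axioms* [B.$p$], *$p\in S$, if and only if it is valid and $\Lambda_{R_S}(D)=\Lambda_{R_S}(D')$.*

*In particular, $\mathsf D$ with all the Born axioms is complete, and no Born axiom follows from $\mathsf D$ and the others.*

*Proof.* By Proposition 4.3 and (2), the given axioms preserve $\Lambda_{R_S}$. This proves one direction.

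For the other, put $\Lambda=\Lambda_R(D)$ and $\Lambda'=\Lambda_R(D')$. These modules are finitely generated. So some product $m$ of primes from $S$ satisfies $m\Lambda'\subseteq\Lambda$ and $m\Lambda\subseteq\Lambda'$. If $m=1$, Proposition 4.3 applies.

Otherwise, toss one coin $q_p$ for each prime factor of $m$, counted with multiplicity, and let $q_m$ be the conjunction of the outcomes. Define $c_m$ likewise. The Born axioms derive $q_m=c_m$, and (2) holds with $m$ in place of $p$.

We claim there is a diagram $J$ that measures a control wire, acts as $D$ on outcome 0 and as $D'$ on outcome 1, and has
$$\Lambda_R(J)=\langle0|\otimes\Lambda+\langle1|\otimes\Lambda'.$$

In diagram type, write $D$ and $D'$ as matrices $V$ and $V'$ followed by discards, padded to have equally many discarded wires. Take $|0\rangle\langle0|\otimes V+|1\rangle\langle1|\otimes V'$, and discard those wires and the control.

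In circuit type, swap the input with a zero register if the control is 1. Apply $D\otimes D'$, and swap the two outputs if the control is 1. Discard the control and the second output. The unused circuit multiplies the Kraus operators by elements $r_i\in R$ with $\sum_i r_i\bar r_i=1$. These generate the unit ideal, which proves the claim.

Now $(q_m\otimes1);J$ denotes $[\![D]\!]$ and has lattice $\Lambda+m\Lambda'=\Lambda$. By Proposition 4.3 and the Born axioms, we derive
$$D=(q_m\otimes1);J=(c_m\otimes1);J.$$
The last diagram has lattice $\Lambda+\Lambda'$. By symmetry, $D'$ is also derivably equal to a diagram with this lattice. Proposition 4.3 connects the two.

If $S$ contains all odd primes, then $R_S=\mathbb Q(\zeta)$. Families of matrices over this field with the same complex span have the same span over the field, which gives completeness. If $p\notin S$, then $p$ is not a unit of $R_S$, so (2) gives independence. ∎

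For the two spider calculi, [D.0] follows from their published rules. Hence:

**Corollary 4.6.** *The rules of* [12]*, together with* [D.1]–[D.5] *and the Born axioms, are complete for the Clifford+T ZX-calculus with discarding. The same holds for the phase-free ZH-calculus with the rules of* [2].

**Remark 4.7.** Completeness also follows for Toffoli+Hadamard circuits, although $H$ is not a matrix over $\mathbb Z[\frac12]$. Replace [D.4] by $H;\,!=\,!$. Each $H$ can then be rewritten as $H\otimes H$ acting also on a fresh wire that is discarded. This reduces the claim to the circuit type with $\zeta=-1$.

## 5 The size of derivations

By (1) and Theorem 4.5, a derivation of $\mathsf{amp}_n=\mathsf{cnt}_n$ in the calculus above uses [B.$p$] for every odd prime $p<2^n$. We now show that other choices of local rules do not avoid this cost. Since parameters have to be written down, we consider languages whose Kraus operators have algebraic entries.

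Let $F$ be a number field. Normalise its absolute values $v$ to extend the usual ones on $\mathbb Q$, and put $n_v=[F_v:\mathbb Q_v]/[F:\mathbb Q]$. The $n_v$ above any one prime, or above infinity, sum to 1. The product formula states that $\sum_vn_v\log|z|_v=0$ for $z\in F^\times$.

For a matrix $K$ over $F$, let $\|K\|_v$ be the largest absolute value of an entry if $v$ is non-archimedean. Otherwise, let it be the operator norm under the corresponding embedding of $F$.

**Definition 5.1.** The **height** of a generator is
$$\operatorname{ht}(g)=\sum_vn_v\log^+\max_{K\in\mathcal K(g)}\|K\|_v.$$
This does not depend on the choice of $F$. The height of a diagram is the sum over its occurrences of generators.

Over a finite set of generators, the height of a diagram is at most a constant times its size. The gate $\operatorname{diag}(1,e^{i\alpha})$ has the Weil height of $e^{i\alpha}$. This is zero for rational multiples of $\pi$. In general it is at most a constant times the bit length of the minimal polynomial of $e^{i\alpha}$.

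**Lemma 5.2.** *A valid equation $l=r$ of width $k$, with generators over $F$, satisfies*
$$\sum_{v\nmid\infty}n_v\,d_v(l,r)\le2^{k+1}\bigl(k+\operatorname{ht}(l)+\operatorname{ht}(r)\bigr).$$

Here each $v$ is extended to $\mathbb C$ in any fixed way. Appendix C gives the proof.

**Theorem 5.3.** *Take any language with algebraic entries in which $\mathsf{amp}_n$ and $\mathsf{cnt}_n$ are built from matrices and $!$ as above. Suppose a relaxed derivation of $\mathsf{amp}_n=\mathsf{cnt}_n$ uses the impure valid equations $l_j=r_j$, of widths $k_j$, listed with repetition. Then*
$$\sum_j2^{k_j+1}\bigl(k_j+\operatorname{ht}(l_j)+\operatorname{ht}(r_j)\bigr)\ \ge\ 2^n-2.$$

*Proof.* Let $F$ contain the entries of all generators in the derivation. Let $\phi_x$ extract the coefficient of $|1\rangle\langle x|$. For $1\le x<2^n$ and any place $v$, equation (1) gives
$$\|\phi_x\|_{\mathsf{amp}_n}=|2^{-n}x|_v,\qquad\|\phi_x\|_{\mathsf{cnt}_n}=|2^{-n}|_v.$$
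Suppose $v$ lies above $p$, and let $p^e$ be the largest power of $p$ below $2^n$. Lemma 2.5(2), with $\psi=\phi_1$ and $\phi=\phi_{p^e}$, gives $d_v(\mathsf{amp}_n,\mathsf{cnt}_n)\ge e\log p$. Therefore
$$\sum_{v\nmid\infty}n_v\,d_v(\mathsf{amp}_n,\mathsf{cnt}_n)\ge\log\operatorname{lcm}(1,\dots,2^n-1)\ge2^n-2.$$
The last inequality is classical [15]. Indeed, $\operatorname{lcm}(1,\dots,2m+1)\int_0^1t^m(1-t)^m\,dt$ is a positive integer, and the integral is at most $4^{-m}$.

Lemmas 2.5(1) and 5.2 bound the same sum from above, which proves the theorem. ∎

Thus a derivation of polynomial length and height must use an impure rule on $n-O(\log n)$ wires.

**Corollary 5.4.** *In the universal ZX-calculus with discarding* [3]*, and in the complete theory of circuits with discarding* [7]*, derivations of $\mathsf{amp}_n=\mathsf{cnt}_n$ have size $\Omega(2^n)$. Here phases are algebraic, and their size is the bit length of their minimal polynomials.*

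*Proof.* The impure rules of both calculi have boundedly many wires and generators. Each use therefore contributes to the sum in Theorem 5.3 at most a constant times its size. ∎

For the ZX-calculus, reusing lemmas does not help. Its impure rules discard $H$, the controlled-not gate and phase gates. At a place above an odd prime $p$, such a rule has distance zero unless its phase is not a unit. In that case $p$ divides the leading or constant coefficient of the primitive minimal polynomial of the phase. This must happen for every odd prime $p<2^n$. By Chebyshev's estimate, the *distinct* phases in the derivation already have total size $\Omega(2^n)$.

One can also reason about a mixed diagram by **doubling** it, as in the CPM construction [17]. Each pure generator is paired with its conjugate, each discard becomes a cap, and the result is rewritten in the pure calculus. The intermediate diagrams need not represent completely positive maps. This can be exponentially more efficient.

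**Proposition 5.5.** *There are valid equations between Clifford+T ZX-diagrams with discarding, of size $O(n)$, that obey the bound of Theorem 5.3 but whose doubles have derivations of $O(n)$ steps in the pure Clifford+T ZX-calculus.*

Appendix D gives the proof.

## 6 Conclusion

For the classical circuits of [8], freely adding discarding and constructing channels by doubling give the same category. For Clifford+T, the two constructions differ exactly by the Kraus lattice, and removing the difference takes one axiom for each odd prime. With arbitrary angles they agree again, but passing from one to the other can enlarge derivations exponentially.

Some questions are not answered here. For circuits, Theorem 4.5 takes the pure identities [D.0] as given. Presenting those is a separate problem, studied for another universal gate set in [5]. It would also be useful to have an explicit complete family for the adaptive stabiliser circuits of Corollary 3.7, where the widths must grow. Finally, Corollary 5.4 charges for writing angles down. We prove no lower bound on the number of steps when an arbitrary real angle has unit cost, and none for the pure calculus.

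## A Proof of Theorem 3.5

**Theorem 3.5.** *For every finite set $E$ of valid equations in an adaptive language, some valid equation between states built from Boolean functions and $cU$ has no relaxed derivation from $E$.*

*Proof.* Adjoin new generators for the Boolean constants, copying, erasure, nand and $cU$, with the Kraus operators given in Section 3. Add to $E$ an equation identifying each with an old diagram that denotes it. The set $E$ stays finite. A counterexample in the new generators gives one in the old language, by substitution. Every Boolean function $f$ now has a diagram whose nonzero Kraus operators are exactly the $|f(x)\rangle\langle x|$.

Let $(e_y)$ be the computational basis and $(u_y)$ the columns of $U$. Since $U$ is not monomial, we can number the two bases so that
$$a=e_0^\dagger u_0,\qquad\lambda=a\bar a,\qquad0<\lambda<1.$$

**The place.** For each equation in $E$, write every Kraus operator of either side as a linear combination of those of the other side. Let $C$ consist of:

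- the nonzero coefficients in these combinations;
- the nonzero entries of $U$ and their conjugates;
- the numbers $2$ and $1-\lambda$.

Apply Theorem 3.4 and extend the $p$-adic absolute value to a place $v$. The two sides of each equation in $E$ then have the same lattice at $v$. By Lemma 2.5(1), it suffices to find a valid equation with positive distance.

The prime $p$ is odd because $2\in C$. Put $n=p-1\ge2$. The image of $\lambda$ is a unit of $\mathbb Z_p$, and $\lambda^n\neq1$. So Fermat's theorem gives
$$0<|1-\lambda^n|_v<1.$$

**The states.** Take the lists $\mathcal L$ and $\mathcal R$ of Lemma 3.3, and let $M\ge2$ be their length. For either list $(\xi_1,\dots,\xi_M)$, build the following state.

Prepare $M$ copies of $u_0$ and measure them in the computational basis. If exactly one outcome is $e_0$, and it is the $j$th, prepare $\xi_j$. Otherwise prepare $e_{\mathbf 0}$.

Each of these vectors is a product of computational basis vectors and columns of $U$. So the procedure is implemented by a Boolean function of the outcomes, followed by $n$ copies of $cU$. Call the resulting diagrams $D_{\mathcal L}$ and $D_{\mathcal R}$.

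With $t=\lambda(1-\lambda)^{M-1}$, the state prepared is
$$t\sum_j\Pi(\xi_j)+(1-Mt)\,\Pi(e_{\mathbf 0}).$$
By Lemma 3.3, the equation $D_{\mathcal L}=D_{\mathcal R}$ is valid.

Each nonzero Kraus operator is one of the prepared vectors times a product of nonzero entries of $U$, and these entries are units at $v$. Every vector of the list occurs, and so does $e_{\mathbf 0}$. Hence each lattice is the $\mathcal O_v$-span of the corresponding list together with $e_{\mathbf 0}$.

**The distance.** Consider the functionals
$$\psi=e_{\mathbf 0}^\dagger,\qquad\phi=u_{\mathbf 0}^\dagger-\bar a^{\,n}e_{\mathbf 0}^\dagger.$$
Both lattices contain $e_{\mathbf 0}$ and have entries in $\mathcal O_v$. So $\psi$ has norm 1 on both.

We have $\phi(e_{\mathbf 0})=0$ and $\phi(u_{\mathbf 0})=1-\lambda^n$. Every other vector of $\mathcal L$ has one factor orthogonal to $u_0$ and another orthogonal to $e_0$, so $\phi$ vanishes on it. Thus
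$$\|\phi\|_{D_{\mathcal L}}=|1-\lambda^n|_v.$$

The list $\mathcal R$ contains $m_{1,\mathbf 0}$, and $\phi(m_{1,\mathbf 0})=\bar a^{\,n-1}(1-\lambda)$ is a unit. Thus $\|\phi\|_{D_{\mathcal R}}\ge1$. By Lemma 2.5(2), $d_v(D_{\mathcal L},D_{\mathcal R})>0$. ∎

## B Proof of Proposition 4.3

**Proposition 4.3.** *An equation $D=D'$ is derivable from $\mathsf D$ if and only if it is valid and $\Lambda_R(D)=\Lambda_R(D')$.*

The axioms of $\mathsf D$ are valid and preserve $\Lambda_R$. For [D.1]–[D.5], this is because the rows of each gate span all row vectors over $R$. It remains to prove the converse.

Let $\Lambda$ be a finitely generated $R$-module of matrices over $R$. Let $\mathcal M(\Lambda)$ be the commutative monoid with generators $[K]$, for $K\in\Lambda$, and relations
$$[0]=0,\qquad[\zeta K]=[K],\qquad[K+L]+[K-L]=2[K]+2[L].\tag{3}$$
A diagram with lattice $\Lambda$ determines the element $[D]=\sum_{K\in\mathcal K(D)}[K]$. The converse is the conjunction of the next two lemmas.

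**Lemma B.1.** *If $[D]=[D']$ in $\mathcal M(\Lambda)$, then $D=D'$ is derivable from $\mathsf D$.*

*Proof.* By the axioms of a prop, any diagram is a base diagram $V$ followed by the discarding of $e$ wires, its environment. Its Kraus operators form the vector of matrices $K_z=(1\otimes\langle z|)V$, for $z\in\{0,1\}^e$. Diagrams with the same vector are equal by [D.0].

By [D.1]–[D.5], we may apply to the environment any circuit $G$ made of the five gates of Definition 4.1. This replaces $(K_z)$ by $G(K_z)$.

Circuits made of $|0\rangle$, $\mathsf{not}$ and $\mathsf{tof}$ implement every permutation of bit strings, with work wires restored to zero. So we can pad the vector with zeros and permute it. In particular, diagrams with the same multiset of nonzero Kraus operators are derivably equal. It remains to perform the last two relations of (3) on such a multiset, in both directions.

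To multiply one entry by $\zeta$, compute a flag for its index, apply $\operatorname{diag}(1,\zeta)$ to the flag, and uncompute it. Repeating this gives multiplication by $\zeta^{-1}$.

For the last relation, observe that the involution $H\otimes H$ exchanges
$$(K+L,\ K-L,\ 0,\ 0)\qquad\text{and}\qquad(K,\ L,\ K,\ L).$$
So it suffices to apply $H\otimes H$ to two environment wires, controlled on a flag saying that the other environment wires are zero.

Prepare $\frac12\sum_{s,t}|s,s,t,t\rangle$ on four fresh wires, using $H\otimes H$ and two controlled-not gates. This state is fixed by $H\otimes H$ on its first pair of wires. If the flag is set, swap that pair with the two target wires. Apply $H\otimes H$ to the pair, and repeat the controlled swap. Finally, undo the preparation and uncompute the flag. ∎

The second lemma combines the polarisation argument of Jordan and von Neumann [14] with a cancellation argument familiar from separative semigroups [10].

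**Lemma B.2.** *If $D=D'$ is valid and both sides have lattice $\Lambda$, then $[D]=[D']$ in $\mathcal M(\Lambda)$.*

*Proof.* Put $x=[D]$ and $y=[D']$. Taking $L=K$ in (3) gives $[2K]=4[K]$. The bijection $K\mapsto2K$ of $\Lambda$ induces an automorphism of $\mathcal M(\Lambda)$, which is therefore multiplication by 4. It follows that multiplication by 2 is bijective, both on the monoid and on its group completion.

**Equality in the group completion.** In this group, (3) gives $[-K]=[K]$. Define
$$\beta(K,L)=\tfrac14\bigl([K+L]-[K-L]\bigr).$$
Then $\beta$ is symmetric, $\beta(0,L)=0$ and $\beta(K,K)=[K]$. Two uses of (3) give
$$\beta(K+K',L)+\beta(K-K',L)=2\beta(K,L).$$
Taking $K'=K$ shows that the right side is $\beta(2K,L)$. Since 2 is invertible in $R$, the form $\beta$ is biadditive.

We also have $\beta(\zeta K,\zeta L)=\beta(K,L)$. The powers of $\zeta$ span $R$ over $\mathbb Z[\frac12]$, so
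$$\beta(rK,sL)=\beta(r\bar sK,L)\qquad(r,s\in R).$$

The ring $R$ is a Dedekind domain, and $\Lambda$ is finitely generated and torsion-free. So $\Lambda$ is projective. Choose finitely many $E_i\in\Lambda$ and $R$-linear maps $\phi_i:\Lambda\to R$ such that $K=\sum_i\phi_i(K)E_i$ for all $K\in\Lambda$. In the group completion,
$$x=\sum_{i,j}\beta(\gamma_{ij}E_i,E_j),\qquad\text{where}\quad\gamma_{ij}=\sum_{K\in\mathcal K(D)}\phi_i(K)\overline{\phi_j(K)}.$$
Each $\phi_i$ extends to a linear functional on all matrices over $\mathbb Q(\zeta)$, and then over $\mathbb C$. Hence $\gamma_{ij}$ depends only on the Choi matrix of $[\![D]\!]$. So $x$ and $y$ agree in the group completion. This means that
$$x+z=y+z\qquad\text{for some }z\in\mathcal M(\Lambda).$$

**Cancellation.** Write $s\le t$ if $s+s'=t$ for some $s'$. Consider the set of $K\in\Lambda$ such that $[K]\le Nx$ for some positive integer $N$.

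This set contains $\mathcal K(D)$. By (3), it is closed under sums, differences and multiplication by $\zeta$. It is closed under halving because $4[K/2]=[K]$. It is therefore all of $\Lambda$. The same holds with $y$ in place of $x$.

Thus $z\le Nx$ and $z\le Ny$ for some power of two $N$. Consequently,
$$x+Nx=y+Nx,\qquad x+Ny=y+Ny.$$
Applying each of these equations $N$ times gives $2Nx=Nx+Ny=2Ny$. Multiplication by $2N$ is injective, so $x=y$. ∎

## C Proof of Lemma 5.2

**Lemma 5.2.** *A valid equation $l=r$ of width $k$ over $F$ satisfies $\sum_{v\nmid\infty}n_vd_v(l,r)\le2^{k+1}(k+\operatorname{ht}(l)+\operatorname{ht}(r))$.*

*Proof.* Let $M_v$ be the product of the numbers $\max\bigl(1,\max_{K\in\mathcal K(g)}\|K\|_v\bigr)$, over all occurrences of generators $g$ in $l$ and $r$. Then
$$\sum_vn_v\log M_v=\operatorname{ht}(l)+\operatorname{ht}(r).$$
Each norm is submultiplicative for composition and tensor product, and is 1 on permutation matrices. So every entry of a Kraus operator of $l$ or $r$ has absolute value at most $M_v$.

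Let $\rho\le2^k$ be the dimension of the common complex span of the Kraus operators. If $\rho=0$, all distances vanish. Otherwise, choose $\rho$ independent Kraus operators of $l$. Choose $\rho$ matrix positions at which their entries have nonzero determinant $\Delta$.

By Cramer's rule, each Kraus operator of $r$ is a combination of the chosen ones with coefficients of the form $\Delta'/\Delta$. Here $\Delta'$ is another $\rho\times\rho$ determinant of Kraus entries. For non-archimedean $v$, all these determinants have absolute value at most $M_v^\rho$. Hence
$$\Lambda_v(r)\subseteq c_v\Lambda_v(l)\qquad\text{for some }c_v\text{ with }|c_v|_v=M_v^\rho/|\Delta|_v\ge1.$$

For archimedean $v$ we have $|\Delta|_v\le\rho!\,M_v^\rho$. The product formula now gives
$$\begin{aligned}\sum_{v\nmid\infty}n_v\log|c_v|_v&=\rho\sum_{v\nmid\infty}n_v\log M_v+\sum_{v\mid\infty}n_v\log|\Delta|_v\\&\le\rho\bigl(\operatorname{ht}(l)+\operatorname{ht}(r)\bigr)+\log\rho!\\&\le2^k\bigl(k+\operatorname{ht}(l)+\operatorname{ht}(r)\bigr).\end{aligned}$$
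Exchange $l$ and $r$, and add the two bounds. ∎

## D Proof of Proposition 5.5

**Proposition 5.5.** *There are valid equations of size $O(n)$ that obey the bound of Theorem 5.3, but whose doubles have pure derivations of $O(n)$ steps.*

*Proof.* Let $c:2n\to0$ be the pure effect $\sum_{y<x}\langle x,y|$. Draw it as a Boolean circuit with $O(n)$ gates followed by $\langle1|$, using the generators of ZX&. Each of these generators has a fixed Clifford+T ZX-diagram.

Call $|0\rangle+|1\rangle$ the unit. Say that a wire is measured if it passes through a copy spider with one leg discarded. Define two diagrams $n\to0$, with input $x$.

- $F_n$ measures $x$, prepares a register $y$ of units, and applies $c$ to $(x,y)$.
- $G_n$ prepares two registers $y,y'$ of units and measures $x$, $y$ and $y'$. It then copies $x$, and applies $c$ to $(x,y)$ and to $(x,y')$.

Their Kraus operators are $x\langle x|$ and $[y<x][y'<x]\langle x|$ respectively. Both diagrams denote $\rho\mapsto\sum_xx^2\rho_{xx}$. The proof of Theorem 5.3 applies to $F_n=G_n$, with $\phi_x$ extracting the coefficient of $\langle x|$.

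In the double, the cap on each measured wire joins two copy spiders, which fuse. The generators of $c$ denote real matrices, so each is derivably equal to its conjugate.

After these steps, the double of $F_n$ consists of two copies of $c$. They share the spiders carrying $x$, and each has its own register of units. The double of $G_n$ has the same form, except that each copy of $c$ is replaced by $\delta;(c\otimes c)$, where $\delta$ copies all input wires.

For each generator $g$ of $c$, including the final $\langle1|$, we have
$$\delta;(g\otimes g)=g;\delta.$$
Applying this once per gate rewrites $\delta;(c\otimes c)$ to $c$.

In total we have used $O(n)$ instances of a fixed finite set of pure equations, since all spiders involved have bounded degree. By completeness of the pure calculus [12], each instance takes a bounded number of steps. ∎
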